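\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calA}{\mathcal{A}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\CT}{CT}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}

\title{Integral Sections and Frames of Elliptic $K3$ Surfaces}
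\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest possible number of sections disjoint from the zero section on an elliptic $K3$ surface over a field of arbitrary characteristic, answering a question of Shioda. The maximum is $12540$. It is attained only by the surface $y^2=x^3+t^{11}-t$ in characteristic $11$, and every other elliptic $K3$ surface has at most $11286$ such sections. The proof uses a Borcherds product in large characteristic, theta series in small characteristic, and an embedding of the frame lattice into the Leech lattice in the extremal case.
\end{abstract}

\maketitle

\section{Introduction}
A section of an elliptic surface is called \emph{integral} if it is disjoint from the zero section. For an elliptic $K3$ surface in characteristic different from $2$ and $3$, with minimal Weierstrass equation
\begin{equation}\label{eq:weierstrass}
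y^2=x^3+A(t)x+B(t),\qquad \deg A\le 8,\quad \deg B\le 12,
\end{equation}
the integral sections are the solutions in polynomials $x(t)$, $y(t)$ of degrees at most $4$ and $6$. There are finitely many of them, in analogy with Siegel's theorem. Shioda \cite{Shi10} initiated the study of this finite set over a field of any characteristic. For rational elliptic surfaces he obtained a complete description in terms of the roots of $E_8$, and in that case the maximal number of integral sections is $240$. He then asked for the maximum in the next case, that of elliptic $K3$ surfaces (see also \cite[Problem 0.1]{Oha09}).

Two things make the $K3$ case harder. The single lattice $E_8$ is replaced by infinitely many lattices, of rank up to $20$, and these lattices depend on the characteristic. Previous work has concentrated on examples. Shioda \cite{Shi07} found a complex elliptic $K3$ surface with $5820$ integral sections. Ohashi \cite{Oha09} studied the Mordell--Weil lattice and the integral sections of the surface
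\[
X_{11}\colon\quad y^2=x^3+t^{11}-t\qquad\text{in characteristic } 11,
\]
by relating them to the Mathieu group and the Golay code. The same surface appears in the work of Dolgachev--Keum \cite{DK09} on automorphisms of order $11$. In the opposite direction, we know only of the general estimates that follow from the geometry of numbers. For example, the integral sections give a kissing configuration in $\RR^{20}$, and the linear programming bound for such configurations is $37974$ (\cite[Chap.~13]{CS99}). In this paper we answer Shioda's question by showing that $X_{11}$ is the unique extremal surface.

\begin{notation}
The ground field $k$ is algebraically closed, of characteristic $p\ge 0$. An elliptic $K3$ surface $X$ comes with a fixed elliptic fibration $X\to\PP^1$ and a fixed zero section, and isomorphisms are required to respect both. We write $n(X)$ for the number of integral sections and $\rho(X)$ for the Picard number.
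\end{notation}

\begin{thm}\label{thm:main}
Let $X$ be an elliptic $K3$ surface. Then exactly one of the following holds:
\begin{enumerate}[(1)]
\item $n(X)\le 11286$;
\item $p=11$, $X\cong X_{11}$, and $n(X)=12540$.
\end{enumerate}
If $\rho(X)\le 20$, and in particular if $p=0$, then $n(X)\le 8910$.
\end{thm}

\begin{rmk}
There is no assumption on the singular fibres, and the characteristics $2$ and $3$ are included. We do not determine the maximum in any fixed characteristic other than $11$. In particular, for complex surfaces the theorem and Shioda's example only place it between $5820$ and $8910$.
\end{rmk}

We outline the proof. Integral sections give vectors of norm $4$ in a positive definite lattice $W$, the frame of the fibration. Suppose that $n(X)>11286$. A weighted form of the bound of Delsarte--Goethals--Seidel \cite{DGS77} shows that $X$ is supersingular and that $W$ has at most $8$ roots. This leaves infinitely many characteristics, and we treat all $p\ge 13$ at once by a deformation argument. For a general choice of the coordinate $t$, we move $X$ in the pencil obtained by adding a constant to $B$. No integral section of $X$ survives this deformation. On the other hand, a Borcherds product shows that a general complex pencil of this shape has at most $11286$ integral sections on all of its members together. For $p\le 11$ we use linear relations between the theta series of $W$ and of its dual. Only one case remains, $p=11$ with Artin invariant $1$. There $W$ embeds into the Leech lattice, the Conway group provides an action of $\PSL_2(\FF_{11})$ on $W$, and the crystalline Torelli theorem transfers this action to $X$. The symmetry then determines the equation.

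The same arguments give a second characterization of $X_{11}$.

\begin{thm}\label{thm:det}
Let $X$ be an elliptic $K3$ surface of Mordell--Weil rank $20$. Then its Mordell--Weil lattice has determinant at least $121$, with equality if and only if $p=11$ and $X\cong X_{11}$.
\end{thm}

\begin{rmk}[Origin of the methods]
Borcherds products were used to control the jumps of the Picard group in families of $K3$ surfaces in \cite{BKPS98} and \cite{MP13}. Gluing a frame into a Niemeier lattice is the method of Kneser and Nishiyama \cite{Nis96}, and it is also the setting of \cite{Oha09}. Auel--Engel--Kedlaya--Shaikh \cite{AEKS26} use Venkov's identity to constrain such gluings, as we do in \S\ref{subsec:leech}. Reading off symmetries of a $K3$ surface from a Niemeier lattice goes back to Kond\=o \cite{Kon98}; for supersingular surfaces see Ohashi--Sch\"utt \cite{OS24}.
\end{rmk}

\subsection*{Structure of the paper}
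Section \ref{sec:frames} recalls the relation between sections and frames. In section \ref{sec:fibres} we restrict the reducible fibres of a surface with many integral sections. Sections \ref{sec:large} and \ref{sec:small} deal with $p\ge 13$ and $p\le 11$ respectively. The extremal case and the proofs of the two theorems are in section \ref{sec:eleven}. Appendix \ref{app:forms} lists the modular forms used in section \ref{sec:small}. All computations can be checked by hand.

\section{Sections and frames}\label{sec:frames}
This section collects standard facts. References are \cite{Shi90} and \cite{SS10} for elliptic surfaces, and \cite{Huy16} for $K3$ surfaces. The \emph{norm} of a lattice vector $v$ is $(v,v)$, a \emph{root} is a vector of norm $2$, and $L^\vee$ denotes the dual of a lattice $L$.

\subsection{The frame of an elliptic $K3$ surface}
Let $O$ be the zero section of $X$ and $F$ the class of a fibre. They span a hyperbolic plane $U$, so that
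\[
\NS(X)=U\oplus W(-1).
\]
The lattice $W$ is even, positive definite, and of rank $\rho(X)-2\le 20$. It is called the \emph{frame}. Let $R$ be its root system. The irreducible components of $R$ correspond to the reducible fibres, and the simple roots are the fibre components that do not meet $O$. In particular, every root is, up to sign, an effective divisor $D$ such that $F-D$ is effective.

To a section $P$ we attach the vector
\[
v_P=P-O-(2+P\cdot O)F\in W,\qquad (v_P,v_P)=4+2\,P\cdot O .
\]
The map $P\mapsto v_P$ induces an isomorphism from the Mordell--Weil group onto $W/\ZZ R$.

\begin{notation}
We write $r_j$ for the number of vectors of norm $2j$ in $W$, so that $r_1=|R|$. We put
\[
\calA=\{v\in W : (v,v)=4,\ |(v,\alpha)|\le 1 \text{ for all } \alpha\in R\},
\]
and we denote by $\nu(W)$ the number of orbits of the Weyl group of $R$ on $\calA$.
\end{notation}

\begin{lem}\label{lem:orbits}
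We have $n(X)\le\nu(W)\le r_2$. If $R=\varnothing$, then $n(X)=r_2$, and $W$ is the Mordell--Weil lattice.
\end{lem}
\begin{proof}
For a root $D$ as above we have $0\le P\cdot D\le P\cdot F=1$. Thus $v_P\in\calA$ for every integral section $P$. The Weyl group acts trivially on $W/\ZZ R$, so distinct sections give distinct orbits. If $R=\varnothing$, then $P\mapsto v_P$ is a bijection onto $W$ which identifies the height with the norm.
\end{proof}

\subsection{Supersingular frames}\label{subsec:ss}
By Artin \cite{Art74a}, an elliptic $K3$ surface with $\rho(X)>20$ has $p>0$ and $\rho(X)=22$. Such a surface is called \emph{supersingular}. We use the following results of Artin and Rudakov--Shafarevich \cite{RS81}.
\begin{enumerate}[(i)]
\item The discriminant group of $\NS(X)$ is $(\ZZ/p)^{2\sigma}$, where $1\le\sigma\le 10$ is the \emph{Artin invariant}. If $p=2$, all vectors of $\NS(X)^\vee$ have integral norm.
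\item For $p$ odd, an even lattice of signature $(1,21)$ with discriminant group $(\ZZ/p)^2$ is unique up to isometry, and it is the N\'eron--Severi lattice of a $K3$ surface over $k$.
\end{enumerate}
By (i), the frame of a supersingular surface has rank $20$, determinant $p^{2\sigma}$ and level $p$. The last condition means that all norms in $W^\vee$ lie in $\frac2p\ZZ$.

We also need a special case of the crystalline Torelli theorem (see also \cite[\S3]{OS24}).

\begin{thm}[Ogus \cite{Ogu83}]\label{thm:torelli}
Let $X$ be a supersingular $K3$ surface in characteristic $p>3$. An isometry of $\NS(X)$ which fixes an ample class and acts trivially on the discriminant group is induced by a unique automorphism of $X$.
\end{thm}

\section{The reducible fibres}\label{sec:fibres}
In this section we show that $\nu(W)$ can be large only if $W$ has large rank and very few roots.

\subsection{A weighted Delsarte bound}
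For $16\le m\le 20$ put
\[
b(m)=\frac{90\,m(m+2)(m+4)}{(26-m)(28-m)} .
\]
The values for $m=16,\dots,20$ are $4320$, $6166\frac4{11}$, $8910$, $13110$ and $19800$. For a lattice of rank $m$ without roots, $b(m)$ is the usual linear programming bound \cite{DGS77} for the number of vectors of norm $4$. Roots produce the additional inner products $\pm3$, and we compensate for them by weights.

\begin{defn}
For $v\in\calA$, let $d(v)$ be the number of roots $\alpha$ with $(v,\alpha)=1$. The \emph{weight} of $v$ is $\mu(v)=8/(8+d(v))$.
\end{defn}

\begin{lem}\label{lem:delsarte}
Let $R'$ be a union, possibly empty, of irreducible components of $R$. Let $\calA'$ be the set of vectors of $\calA$ orthogonal to $R'$. If $\rank W-\rank R'\le m$ with $16\le m\le 20$, then $\sum_{v\in\calA'}\mu(v)\le b(m)$.
\end{lem}
\begin{proof}
Put $M=\sum_{v\in\calA'}\mu(v)$ and $\Pi(t)=t^2(t^2-1)(t^2-4)$. Then $\Pi(\pm3)=360$ and $\Pi(\pm 4)=2880$. The set $\calA'$ and the function $\mu$ are invariant under $-1$ and under the Weyl group. Given $v\in\calA'$, the vectors $w\in\calA'$ with $(v,w)=3$ are the reflections $v-\alpha$ of $v$ in the roots $\alpha$ with $(v,\alpha)=1$. Hence
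\[
\sum_{w\in\calA'}\mu(w)\,\Pi((v,w))=2\mu(v)\bigl(2880+360\,d(v)\bigr)=5760 .
\]
Regard $\calA'$ as a subset of $\RR^m$, and let $C_j$ be the monic Gegenbauer polynomials for the sphere $S^{m-1}$. We have
\[
\frac{\Pi(4s)}{4096}=C_6(s)+\frac{5(40-m)}{16(m+8)}\,C_4(s)+\frac{(26-m)(84-m)}{64(m+4)(m+6)}\,C_2(s)+\frac{(26-m)(28-m)}{64\,m(m+2)(m+4)} .
\]
The coefficients are positive, and each $C_j$ is a positive semidefinite kernel on the sphere. Therefore
\[
5760\,M=\sum_{v,w\in\calA'}\mu(v)\mu(w)\,\Pi((v,w))\ge\frac{64(26-m)(28-m)}{m(m+2)(m+4)}\,M^2,
\]
which gives $M\le b(m)$.
\end{proof}

To pass from weights to orbits, we use the decreasing function
\[
\gamma(a)=\frac{1+a/8}{1+a},\qquad \gamma(0)=1,\quad\gamma(1)=\tfrac{9}{16},\quad\gamma(2)=\tfrac{5}{12},\quad\gamma(3)=\tfrac{11}{32}.
\]

\begin{lem}\label{lem:components}
If $\rank W\le 18$, then $\nu(W)\le 8910$. In general, let $R_1,\dots,R_c$ be distinct irreducible components of $R$, and let $a_i\le\rank R_i$ be positive integers with $\sum a_i\le 4$. Then
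\begin{equation}\label{eq:components}
\nu(W)\le\sum_{J\subset\{1,\dots,c\}} b\Bigl(20-\sum_{i\in J}a_i\Bigr)\prod_{i\in J}\bigl(1-\gamma(a_i)\bigr)\prod_{i\notin J}\gamma(a_i).
\end{equation}
\end{lem}
\begin{proof}
For $v\in\calA$ write $d(v)=\sum d_i$, where $d_i$ is the contribution of the $i$-th component and $i$ runs over all components of $R$. The orbit $\Omega_v$ of $v$ has at least $\prod(1+d_i)$ elements, and $1/\mu(v)\le\prod(1+d_i/8)$. Thus
\[
\nu(W)=\sum_{v\in\calA}\frac1{|\Omega_v|}\le\sum_{v\in\calA}\mu(v)\prod_i\gamma(d_i).
\]
Since $\gamma\le1$, Lemma \ref{lem:delsarte} gives the first claim.

Suppose that $v$ is not orthogonal to $R_i$. As $R_i$ is irreducible, the roots of $R_i$ not orthogonal to $v$ span $\RR R_i$, and so $d_i\ge\rank R_i\ge a_i$. It follows that
\[
\gamma(d_i)\le\gamma(a_i)+\bigl(1-\gamma(a_i)\bigr)\mathbf 1_{v\perp R_i}\qquad(1\le i\le c).
\]
We bound the remaining factors by $1$, expand the product, and apply Lemma \ref{lem:delsarte} to each term.
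\end{proof}

\subsection{Surfaces with many integral sections}

\begin{prop}\label{prop:roots}
Suppose that $n(X)>11286$. Then the following hold.
\begin{enumerate}[(i)]
\item $X$ is supersingular.
\item $R$ is one of $\varnothing$, $A_1$, $2A_1$, $3A_1$, $A_2$, $A_2+A_1$. In particular $r_1\le 8$.
\item We have $r_2>11286$. If $r_1\ge4$ then $r_2>13000$, and if $r_1\ge 6$ then $r_2>16000$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:orbits}, $\nu(W)\ge 11287$. Hence $\rank W>18$, which gives (i). The right-hand side of \eqref{eq:components}, rounded up, takes the following values.
\[
\begin{array}{c|cccc}
(a_i)&(3)&(2,2)&(2,1,1)&(1,1,1,1)\\ \hline
\text{bound}&10853&9239&9907&10624
\end{array}
\]
All four are smaller than $11286$. So every component of $R$ has rank at most $2$, and $\rank R\le 3$. This is (ii).

Let $\nu_0$ be the number of vectors of $\calA$ orthogonal to $R$. These vectors have weight $1$, so $\nu_0\le b(20-\rank R)$. Every other orbit has at least two elements, so $r_2\ge 2\nu(W)-\nu_0$. This gives $r_2\ge13664$ for $R=2A_1$, and $r_2\ge 16408$ if $\rank R=3$. For $R=A_2$ the nontrivial orbits have at least three elements, and $r_2\ge3\nu(W)-2\nu_0\ge16041$.
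\end{proof}

\section{The case of large characteristic}\label{sec:large}
In this section $p\ne2,3$. Let $V_j$ be the space of binary forms of degree $j$, identified with polynomials of degree at most $j$ when an affine coordinate $t$ is chosen. The surface $X$ is the minimal resolution of a Weierstrass model \eqref{eq:weierstrass} with $(A,B)\in V_8\times V_{12}$. The singular points of the model are rational double points, and their types are the components of $R$. The integral sections are the solutions $(x,y)\in V_4\times V_6$.

For a nonzero linear form $\ell$, consider
\[
Z_\ell=\{(x,y,\lambda)\in V_4\times V_6\times k : y^2=x^3+Ax+B+\lambda\ell^{12}\}.
\]
We first bound the number of isolated points of $Z_\ell$. We then show that the integral sections of $X$ are among them.

\subsection{A Borcherds product on a pencil}
For a complex elliptic $K3$ surface, the orthogonal complement of $U$ in $H^2(X,\ZZ)$ is the even unimodular lattice $\Lambda$ of signature $(2,18)$. We apply Borcherds' theorem \cite[Thm.~13.3]{Bor98} to $\Lambda$ and to the modular form
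\[
\frac{E_4}{\Delta}\,(j-1008)=(q^{-1}+264+8244q+\cdots)(q^{-1}-264+196884q+\cdots)=q^{-2}+135432+O(q)
\]
of weight $-8$. The result is a holomorphic automorphic form of weight $135432/2=67716$ for a character of $O^+(\Lambda)$. Its divisor is the sum of the hyperplanes $v^\perp$ over all pairs $\pm v\in\Lambda$ with $v^2=-4$. The abelianization of $O^+(\Lambda)$ is finite, so some power $\Psi$ of this form, say the $e$-th, has trivial character.

We extend $\Psi$ to an $O(\Lambda)$-invariant function on the cone $\{\omega\in\Lambda_\CC:\omega^2=0,\ \omega\cdot\bar\omega>0\}$. It can then be evaluated on a nonzero holomorphic $2$-form $\omega$ on any complex elliptic $K3$ surface. It satisfies
\[
\Psi(c\,\omega)=c^{-67716e}\,\Psi(\omega)\qquad(c\in\CC^*),
\]
and $\Psi(\omega)=0$ if and only if the frame contains a vector of norm $4$.

\begin{prop}\label{prop:pencil}
For any $A$, $B$ and $\ell\neq0$ over $k$, the set $Z_\ell$ has at most $11286$ isolated points.
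\end{prop}
\begin{proof}
Choose the affine coordinate so that $\ell=1$. Then $Z_\ell$ is a geometric fibre of the morphism
\[
\Phi\colon\mathbb A^{21}_\ZZ\to\mathbb A^{21}_\ZZ,\qquad (x,y,A)\mapsto(A,\ y^2-x^3-Ax \bmod \text{constants}).
\]
The points which are isolated in their fibres form an open subscheme, and we may assume that it is nonempty. On it, $\Phi$ is quasi-finite, separated and dominant, of some degree $D$. The target is normal, so every geometric fibre of this restriction has at most $D$ points (\cite[18.10.16]{Gro67}). It remains to show that $D\le11286$, and for this we work over $\CC$.

Take $(A,B)$ general, with leading coefficients $A_8$ and $B_{12}$. Let $Y_\lambda$ be the Weierstrass model with coefficients $(A,B+\lambda)$. We may assume the following.
\begin{enumerate}[(a)]
\item $A$ has eight distinct zeros. Consequently every $Y_\lambda$ has only rational double points, and its minimal resolution is a $K3$ surface.
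\item $Y_0$ is smooth, and so is the model with coefficients $(A_8t^8,B_{12}t^{12}+1)$.
\item $Y_0$ has no integral section.
\item $Z_\ell$ consists of $D$ points $(x,y,\lambda)$, and $Y_\lambda$ is smooth for each of them.
\end{enumerate}
Indeed, (b) holds because the model with coefficients $(0,t^{12}+1)$ is smooth. Condition (c) holds because the triples $(x,y,A)$ depend on $21$ parameters and the pairs $(A,B)$ on $22$. For (d), note that the triples for which the model with coefficients $(A,y^2-x^3-Ax)$ is singular form a closed subset. It does not contain $(-1,t^6,0)$, so its image under $\Phi$ is not dense.

Let $\omega_\lambda=dt\wedge dx/y$ be the $2$-form on the resolution of $Y_\lambda$, and put $\psi(\lambda)=\Psi(\omega_\lambda)$. Locally on the $\lambda$-line, the family has a simultaneous resolution after a finite base change (\cite{Art74b}). Hence $\psi$ is an entire function. By (b), (c) and Lemma \ref{lem:orbits}, we have $\psi(0)\neq0$.

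To estimate the growth of $\psi$, substitute
\[
\lambda=s^{-12},\qquad t=s^{-1}t',\qquad x=s^{-4}x',\qquad y=s^{-6}y'.
\]
The equation becomes
\[
y'^2=x'^3+s^8A(t'/s)\,x'+s^{12}B(t'/s)+1 ,
\]
and $\omega_\lambda=s\,\omega'_s$ with $\omega'_s=dt'\wedge dx'/y'$. By (b), this is a smooth family of $K3$ surfaces near $s=0$, so $\Psi(\omega'_s)$ is bounded there. Therefore $\psi(\lambda)=O(|\lambda|^{67716e/12})$, and $\psi$ is a nonzero polynomial of degree at most $5643e$.

If $Y_\lambda$ is smooth and has $N$ integral sections, then its period lies on $N/2$ of the hyperplanes $v^\perp$, and $\psi$ vanishes at $\lambda$ to order at least $eN/2$. By (d) we conclude that $eD/2\le5643e$.
\end{proof}

\subsection{Rigidity of the sections}

\begin{lem}\label{lem:isolated}
Assume that $p\ge13$, and that $R$ is as in Proposition \ref{prop:roots}(ii). Let $(x,y)$ be an integral section of $X$. Then $(x,y,0)$ is an isolated point of $Z_\ell$ for all but finitely many $[\ell]\in\PP(V_1)$.
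\end{lem}
\begin{proof}
Put $z=3x^2+A\in V_8$. After replacing the Weierstrass coordinates by $x+\xi$ and $y+\zeta$, the equation of the pencil reads
\begin{equation}\label{eq:shift}
2y\zeta-z\xi+\zeta^2-3x\xi^2-\xi^3=\lambda\ell^{12}.
\end{equation}

We first examine the common zeros of $y$ and $z$. If $t_0$ is one, then $(t,\xi,\zeta)=(t_0,0,0)$ is a singular point of the surface $\lambda=0$. The quadratic part of the equation there is
\[
Q=(t-t_0)\bigl(2y'(t_0)\zeta-z'(t_0)\xi\bigr)+\zeta^2-3x(t_0)\xi^2 ,
\]
with determinant $-\frac14(z'^2-12xy'^2)(t_0)$. By assumption the singularity has type $A_1$ or $A_2$. In the first case $Q$ is nondegenerate. In the second case the kernel of $Q$ is a line on which the cubic part of the equation does not vanish. If $y'(t_0)=z'(t_0)=0$, then the $t$-axis lies both in the kernel of $Q$ and on the surface, which is impossible in either case.

Thus $g=\gcd(y,z)$ is squarefree, of degree $\delta\le3$. Choose the coordinate $t$ so that its zeros $t_1,\dots,t_\delta$ are finite. Write $y=gy_1$ and $z=gz_1$, and put $\kappa=z_1^2-12xy_1^2$. Then $\kappa(t_i)\neq0$ exactly when the singularity over $t_i$ has type $A_1$. In particular $\kappa(t_i)=0$ for at most one $i$.

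Now suppose that $(x,y,0)$ is not isolated in $Z_\ell$. Then \eqref{eq:shift} has a nonzero solution
\[
(\xi,\zeta,\lambda)\in\varepsilon V_4[[\varepsilon]]\times\varepsilon V_6[[\varepsilon]]\times\varepsilon k[[\varepsilon]] .
\]
Necessarily $(\xi,\zeta)\ne0$. Write $(\xi,\zeta)=\varepsilon^a(\xi_1,\zeta_1)+O(\varepsilon^{a+1})$ with $(\xi_1,\zeta_1)\neq0$, and write $\lambda=\sum\lambda_j\varepsilon^j$. The coefficient of $\varepsilon^a$ in \eqref{eq:shift} is
\begin{equation}\label{eq:first}
2y\zeta_1-z\xi_1=\lambda_a\ell^{12}.
\end{equation}

\emph{The case $\delta=0$.} The left-hand side of \eqref{eq:first} defines an injective linear map $V_4\oplus V_6\to V_{12}$, whose image is a hyperplane. So $\lambda_a\neq0$, and $\ell^{12}$ lies in this hyperplane. Since $p\ge13$, the twelfth powers span $V_{12}$. This leaves finitely many $[\ell]$.

\emph{The case $\delta\ge1$.} We may assume that $\ell(t_i)\ne0$ for all $i$. Then $\lambda_a=0$, and \eqref{eq:first} gives $\xi_1=2hy_1$ and $\zeta_1=hz_1$ for a nonzero form $h$ of degree $\delta-2$. In particular $\delta\ge2$. Evaluating \eqref{eq:shift} at $t_i$ and taking the coefficient of $\varepsilon^{2a}$, we get
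\[
h(t_i)^2\kappa(t_i)=\lambda_{2a}\,\ell(t_i)^{12}\qquad(1\le i\le\delta).
\]
If $\lambda_{2a}=0$, then $h$ has at least $\delta-1$ zeros, which is impossible. So $\lambda_{2a}$ and all the $\kappa(t_i)$ are nonzero. As $\deg h\le\delta-2$, Lagrange interpolation gives $\sum_i h(t_i)/g'(t_i)=0$. Hence
\[
\sum_{i=1}^\delta\pm\frac{\ell(t_i)^6}{g'(t_i)\sqrt{\kappa(t_i)}}=0
\]
for some choice of signs. The functions $\ell\mapsto\ell(t_i)^6$ are linearly independent. So each choice of signs again leaves finitely many $[\ell]$.
\end{proof}

\begin{cor}\label{cor:large}
If $p\ge13$, then $n(X)\le11286$.
\end{cor}
\begin{proof}
Otherwise Proposition \ref{prop:roots}(ii) applies. By Lemma \ref{lem:isolated}, for general $\ell$ all $n(X)$ integral sections are isolated points of $Z_\ell$. This contradicts Proposition \ref{prop:pencil}.
\end{proof}

\begin{rmk}
Lemma \ref{lem:isolated} fails for $X_{11}$. A constant added to $t^{11}-t$ can be absorbed by a translation of $t$, so every section moves with the pencil.
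\end{rmk}

\section{The case of small characteristic}\label{sec:small}
In this section $X$ is supersingular with Artin invariant $\sigma$, and $p\le11$.

\subsection{Relations between theta coefficients}
Let $s_j$ be the number of vectors of norm $2j/p$ in $W^\vee$. For $j\ge1$ this is a nonnegative even integer.

\begin{lem}\label{lem:relations}
The two relations listed for $p$ in Table \ref{tab:relations} hold.
\end{lem}

\begin{table}[ht]
\caption{Relations for a supersingular frame}\label{tab:relations}
\renewcommand{\arraystretch}{1.25}\centering
\begin{tabular}{c|r@{${}={}$}l}
\hline
$p=2$&$r_1+8$&$2^{5-\sigma}(s_1+8)$\\
&$r_2-16r_1+136$&$2^{17-\sigma}$\\ \hline
$p=3$&$r_1+21$&$3^{2-\sigma}(s_2+9s_1+27)$\\
&$r_2+9r_1+27$&$3^{8-\sigma}(s_1+21)$\\ \hline
$p=5$&$r_1+14$&$5^{2-\sigma}(s_3+2s_2+5s_1+10)$\\
&$r_2+8r_1+44$&$5^{5-\sigma}(s_2+8s_1+44)$\\ \hline
$p=7$&$r_1+19$&$7^{1-\sigma}(s_5+3s_4+8s_3+11s_2+25s_1+35)$\\
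&$r_2+15r_1+134$&$7^{3-\sigma}(s_4+7s_3+34s_2+125s_1+406)$\\ \hline
$p=11$&$r_1+22$&$11^{1-\sigma}(s_8+s_7+s_6+5s_5+6s_4+11s_3+11s_2+17s_1+22)$\\
&$r_2+17r_1+165$&$11^{2-\sigma}(s_7+5s_6+15s_5+44s_4+109s_3+256s_2+555s_1+1155)$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
For a modular form $f$ of even weight $w$ on $\Gamma_0(p)$, denote its Fricke transform by
\[
\widehat f(\tau)=p^{-w/2}\tau^{-w}f(-1/p\tau).
\]
By \S\ref{subsec:ss}, the series $\theta=\sum r_jq^j$ is a modular form of weight $10$ on $\Gamma_0(p)$ with trivial character. Poisson summation gives $\widehat\theta=-p^{5-\sigma}\sum s_jq^j$.

Let $f$ be a form of weight $-8$ on $\Gamma_0(p)$ with poles only at the cusps. The differential $f\theta\,d\tau$ on $X_0(p)$ is holomorphic away from the two cusps. Writing $\CT$ for the constant term of a $q$-expansion, the residue theorem gives
\begin{equation}\label{eq:residue}
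\CT\Bigl(f\sum r_jq^j\Bigr)=p^{5-\sigma}\,\CT\Bigl(\widehat f\,\sum s_jq^j\Bigr).
\end{equation}
The relations are obtained by taking for $f$ the forms $f_1$ and $f_2$ of Appendix \ref{app:forms}.
\end{proof}

\subsection{Reduction to characteristic $11$}

\begin{prop}\label{prop:small}
If $n(X)>11286$, then $p=11$, $\sigma=1$ and $r_1\le2$.
\end{prop}
\begin{proof}
We use Proposition \ref{prop:roots} throughout. In particular $r_1\le8$ and $r_2>11286$.

For $p=2$, the first relation forces $\sigma\ge4$. The second then gives $r_2\le 8184$, a contradiction.

For $p=3,5,7,11$, subtract from the second relation the first one multiplied by $81$, $200$, $245$, $363$ respectively. Every $s_j$ with $j\geq 1$ then has a nonpositive coefficient on the right-hand side. We obtain the following bounds, where the last column uses $r_1\le8$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
p=3& r_2\le 72r_1+1674+2\cdot3^{10-\sigma}& r_2\le 6624\ \text{ if }\sigma\ge3\\
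p=5& r_2\le 192r_1+2756+28\cdot5^{5-\sigma}& r_2\le 7792\ \text{ if }\sigma\ge2\\
p=7& r_2\le 230r_1+4521+231\cdot7^{3-\sigma}& r_2\le 7978\ \text{ if }\sigma\ge2\\
p=11& r_2\le 346r_1+7821+429\cdot11^{2-\sigma}& r_2\le 11018\ \text{ if }\sigma\ge2
\end{array}
\]
So either $\sigma=1$, or $(p,\sigma)=(3,2)$. In the latter case the first relation gives $r_1\ge6$, while the bound above gives $r_2\le15372$. This contradicts Proposition \ref{prop:roots}(iii). If $\sigma=1$ and $p=3,5,7$, then the first relation gives $r_1\ge60$, $36$, $16$ respectively, which is impossible.

Thus $p=11$ and $\sigma=1$, and the first relation becomes
\[
r_1=s_8+s_7+s_6+5s_5+6s_4+11s_3+11s_2+17s_1 .
\]
Since $r_1\le8$ and the $s_j$ are even, we get $s_1=\dots=s_5=0$ and $s_6+s_7\le r_1$. The second relation now reads
\begin{equation}\label{eq:12540}
r_2=12540-17r_1+11(s_7+5s_6).
\end{equation}
Hence $r_2\le12540+38r_1\le12844$, and Proposition \ref{prop:roots}(iii) gives $r_1\le2$.
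\end{proof}

\section{Characteristic $11$ and the Conway group}\label{sec:eleven}
We denote the Leech lattice by $\LL$ and its isometry group by $\Co_0$.

\subsection{Embedding the frame into the Leech lattice}\label{subsec:leech}
Let $K$ be the lattice with basis $v_1,\dots,v_4$ and Gram matrix
\[
\Gamma=\begin{pmatrix}4&0&2&-1\\0&4&-1&2\\2&-1&4&-1\\-1&2&-1&4\end{pmatrix},
\qquad\text{so that}\qquad
11\,\Gamma^{-1}=\begin{pmatrix}4&-1&-2&1\\-1&4&1&-2\\-2&1&4&0\\1&-2&0&4\end{pmatrix}.
\]
This is the fixed lattice of an element of order $11$ of $\Co_0$, determined by Harada--Lang \cite{HL90}; we take the Gram matrix from \cite[\S4]{LZ22}. It has determinant $121$ and discriminant group $(\ZZ/11)^2$. In the basis $v_3^\vee,v_4^\vee,-v_1^\vee,-v_2^\vee$, the lattice $K^\vee(11)$ again has Gram matrix $\Gamma$. Hence $K^\vee(11)\cong K$.

The next lemma is known (compare \cite{HM16}), and we include a short proof.

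\begin{lem}\label{lem:conway}
The lattice $K$ embeds into $\LL$. Every sublattice of $\LL$ isometric to $K$ is fixed pointwise by a subgroup of $\Co_0$ isomorphic to $\PSL_2(\FF_{11})$.
\end{lem}
\begin{proof}
We use the coordinates and the results of \cite[Chap.~10]{CS99}. The inner product is $\frac18\sum x_iy_i$, and $\epsilon_C\in\Co_0$ is the sign change on a Golay codeword $C$. Let $v_1,\dots,v_4\in\LL$ have Gram matrix $\Gamma$.

The group $\Co_0$ is transitive on vectors of norm $8$, so we may assume that $v_1+v_2=(8,0^{23})$. Then $v_1$ is a minimal vector with first coordinate $4$. Using $M_{23}$ and a sign change, we arrange that
\[
v_1=(4,4,0^{22}),\qquad v_2=(4,-4,0^{22}).
\]
It follows that $v_3$ begins with $(1,3)$ and $v_4$ begins with $(1,-3)$. After a sign change fixing the first two coordinates, we have
\[
v_4=(1,-3,1^{22}),\qquad v_3=\epsilon_C(v_4),
\]
where $1\notin C$ and $2\in C$. Now $(v_3,v_4)=(16-2|C|)/8$, so $C$ is a dodecad. Conversely, any such dodecad gives four vectors with Gram matrix $\Gamma$. The stabilizer in $M_{24}$ of a dodecad, a point inside it and a point outside it is $\PSL_2(\FF_{11})$, and this group fixes $v_1,\dots,v_4$.
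\end{proof}

In particular $K$ has minimal norm $4$, and therefore $K^\vee$ has minimal norm $4/11$.

\begin{prop}\label{prop:leech}
Let $W$ be an even positive definite lattice of rank $20$ with discriminant group $(\ZZ/11)^2$ and with $r_1\le2$ roots. Then $W$ is the orthogonal complement of a copy of $K$ in $\LL$. In particular $r_1=0$.
\end{prop}
\begin{proof}
There are two nondegenerate quadratic forms on $(\ZZ/11)^2$. The hyperbolic one has signature $0$ modulo $8$, and the anisotropic one has signature $4$. By Milgram's formula, the discriminant forms $q_W$ and $-q_K$ are both anisotropic, hence isomorphic. By \cite[\S1.6]{Nik79}, there is an even unimodular lattice $N$ of rank $24$ in which $W$ and $K$ are mutual orthogonal complements.

Let $R_N$ be the set of roots of $N$. By Venkov \cite[Chap.~18]{CS99}, we have
\[
\sum_{\alpha\in R_N}(\alpha,x)^2=\frac{|R_N|}{12}\,(x,x)\qquad(x\in N_\RR),
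\]
and either $N\cong\LL$ or $|R_N|\ge48$. Sum this identity over an orthonormal basis of $K_\RR$. Writing $\alpha_K\in K^\vee$ for the projection of $\alpha$, we get $\sum(\alpha_K,\alpha_K)=|R_N|/3$. Every root outside $W$ contributes at least $4/11$. Hence
\[
\tfrac4{11}\bigl(|R_N|-r_1\bigr)\le\tfrac13|R_N|,
\]
that is, $|R_N|\le12r_1\le24$. So $N\cong\LL$.
\end{proof}

\subsection{Uniqueness of the extremal surface}

\begin{prop}\label{prop:unique}
Let $p=11$. Up to isomorphism, there is exactly one supersingular elliptic $K3$ surface with $\sigma=1$ and $r_1\le2$. It is $X_{11}$, it has no reducible fibres, and $n(X_{11})=12540$.
\end{prop}
\begin{proof}
We begin with existence. An embedding $K\subset\LL$ is primitive because $q_K$ is anisotropic. Its orthogonal complement $W_0$ has no roots and has discriminant group $(\ZZ/11)^2$. By \S\ref{subsec:ss}(ii), the lattice $U\oplus W_0(-1)$ is the N\'eron--Severi lattice of a $K3$ surface over $k$. After applying a sign and reflections in $(-2)$-classes, the summand $U$ is spanned by a fibre and a section of an elliptic fibration (see \cite{SS10}). The frame of this fibration is $W_0$.

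Now let $X$ be any surface as in the statement. By Proposition \ref{prop:leech}, we have $r_1=0$. The first relation of Table \ref{tab:relations} then gives $s_1=\dots=s_8=0$, and $n(X)=r_2=12540$ by Lemma \ref{lem:orbits} and \eqref{eq:12540}.

By Proposition \ref{prop:leech} and Lemma \ref{lem:conway}, the group $G=\PSL_2(\FF_{11})$ acts faithfully on $W$. It acts trivially on $W^\vee/W\cong K^\vee/K$. Extend the action to $\NS(X)$ by the identity on $U$. The class $O+3F$ is ample, since there are no reducible fibres. By Theorem \ref{thm:torelli}, $G$ acts faithfully on $X$, preserving the fibration and the zero section.

The kernel of the action of $G$ on the base $\PP^1$ consists of automorphisms of the generic fibre as an elliptic curve. So it has order at most $6$, and it is trivial because $G$ is simple. The group $G$ has no fixed point on $\PP^1$, as point stabilizers in $\PGL_2(k)$ are solvable. Being simple of order divisible by $11$, it has no orbit of length between $2$ and $10$ either. Thus every orbit has at least $11$ points.

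The divisor of $A$, if $A\neq0$, is $G$-invariant of degree $8$. Hence $A=0$. The divisor of $B$ is $G$-invariant of degree $12$, so it is a single orbit of $12$ distinct points. In a suitable coordinate, an element of order $11$ acts by $t\mapsto t+1$. The twelve points must then be $\infty$ and a coset of $\FF_{11}$. After translating $t$ and rescaling $x$ and $y$, we obtain $B=t^{11}-t$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:det}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound for $\rho(X)\le20$ follows from Lemmas \ref{lem:orbits} and \ref{lem:components}. Suppose that $n(X)>11286$. Then $X$ is supersingular by Proposition \ref{prop:roots}, and $p\le11$ by Corollary \ref{cor:large}. Proposition \ref{prop:small} gives $p=11$, $\sigma=1$ and $r_1\le2$. By Proposition \ref{prop:unique}, $X\cong X_{11}$ and $n(X)=12540$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
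If the Mordell--Weil rank is $20$, then $X$ is supersingular and $r_1=0$. The Mordell--Weil lattice is $W$, of determinant $p^{2\sigma}$. The first relations in Table \ref{tab:relations} give $\sigma\ge5$ for $p=2$, $\sigma\ge3$ for $p=3$, and $\sigma\ge2$ for $p=5,7$. So $p^{2\sigma}\ge121$, with equality exactly when $p=11$ and $\sigma=1$. We conclude by Proposition \ref{prop:unique}.
\end{proof}

\appendix
\section{Some modular forms of weight $-8$}\label{app:forms}
For each prime $p\le11$ we give two forms $f_1$, $f_2$ of weight $-8$ on $\Gamma_0(p)$ which are holomorphic on the upper half plane. We list their expansions, and those of their Fricke transforms, up to the constant term. Substituting them into \eqref{eq:residue} gives Table \ref{tab:relations}.

\subsection{The levels $2$, $3$, $5$ and $7$}
Put $[a,b]=\eta(\tau)^a\eta(p\tau)^b$. For $p=3,7$ let $\vartheta=\sum_{m,n\in\ZZ}q^{m^2+mn+(p+1)n^2/4}$, a form of weight $1$ with character $(\frac{-p}{\cdot})$. Explicitly,
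\[
\vartheta=1+6q+O(q^3)\quad(p=3),\qquad\vartheta=1+2q+4q^2+6q^4+O(q^6)\quad(p=7).
\]
The forms below have trivial character by the standard criterion for eta quotients \cite[Thm.~1.64]{Ono04}. If $a+b=-16$, the Fricke transform of $[a,b]$ is $p^{4+a/2}[b,a]$. If $a+b=-18$, that of $\vartheta\,[a,b]$ is $p^{(9+a)/2}\vartheta\,[b,a]$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
p&f&f \bmod O(q)&\widehat f\bmod O(q)\\ \hline
2&f_1=[-8,-8]&q^{-1}+8&q^{-1}+8\\
&f_2=[16,-32]&q^{-2}-16q^{-1}+136&2^{12}\\ \hline
3&f_1=\vartheta\,[-15,-3]&q^{-1}+21&3^{-3}(q^{-2}+9q^{-1}+27)\\
&f_2=\vartheta\,[-3,-15]&q^{-2}+9q^{-1}+27&3^{3}(q^{-1}+21)\\ \hline
5&f_1=[-14,-2]&q^{-1}+14&5^{-3}(q^{-3}+2q^{-2}+5q^{-1}+10)\\
&f_2=[-8,-8]&q^{-2}+8q^{-1}+44&q^{-2}+8q^{-1}+44\\ \hline
7&f_1=\vartheta\,[-17,-1]&q^{-1}+19&7^{-4}(q^{-5}+3q^{-4}+8q^{-3}+11q^{-2}+25q^{-1}+35)\\
&f_2=\vartheta\,[-13,-5]&q^{-2}+15q^{-1}+134&7^{-2}(q^{-4}+7q^{-3}+34q^{-2}+125q^{-1}+406)
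\end{array}
\]

\subsection{The level $11$}
The forms $H=\eta(\tau)^2\eta(11\tau)^2$ and $E=\frac1{10}(11E_2(11\tau)-E_2(\tau))$ have weight $2$, and both change sign under the Fricke involution. The form $H$ has no zeros in the upper half plane. The modular function
\[
u=\frac EH-\frac{22}5=q^{-1}+17q+46q^2+116q^3+252q^4+533q^5+1034q^6+1961q^7+\cdots
\]
is therefore Fricke invariant, while the modular function $u_1=-H^{-1}\,q\,du/dq$ changes sign. Put
\[
\varphi=\tfrac12(u^2+2u-46+u_1),\qquad\chi=(u-5)\varphi-121 .
\]
Their expansions are
\begin{align*}
\varphi&=q^{-2}+2q^{-1}-12+5q+8q^2+q^3+7q^4-11q^5+10q^6+\cdots,\\
\widehat\varphi&=11^2(q+5q^2+19q^3+63q^4+185q^5+\cdots),\\
\chi&=q^{-3}-3q^{-2}-5q^{-1}+24-13q-22q^2+13q^3-5q^4+\cdots,\\
\widehat\chi&=11^3(q^2+9q^3+49q^4+\cdots).
\end{align*}
The form
\[
H^{-4}=q^{-4}(1+8q+44q^2+192q^3+726q^4+2464q^5+7704q^6+22528q^7+62337q^8+\cdots)
\]
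has weight $-8$ and is Fricke invariant. We take
\[
f_1=11^{-4}(\widehat\varphi^{\,2}-11\widehat\chi)H^{-4}=q^{-1}+22+O(q),\qquad
f_2=11^{-3}\,\widehat\chi\,H^{-4}=q^{-2}+17q^{-1}+165+O(q).
\]
Their Fricke transforms are $11^{-4}(\varphi^2-11\chi)H^{-4}$ and $11^{-3}\chi H^{-4}$, that is,
\begin{align*}
\widehat f_1&=11^{-4}(q^{-8}+q^{-7}+q^{-6}+5q^{-5}+6q^{-4}+11q^{-3}+11q^{-2}+17q^{-1}+22)+O(q),\\
\widehat f_2&=11^{-3}(q^{-7}+5q^{-6}+15q^{-5}+44q^{-4}+109q^{-3}+256q^{-2}+555q^{-1}+1155)+O(q).
\end{align*}

\begin{thebibliography}{BKPS98}

\bibitem[AEKS26]{AEKS26}
A.~Auel, P.~Engel, K.~S. Kedlaya, and S.~Shaikh, \emph{Pointless K3 surfaces over finite fields}, arXiv:2611.08356, 2026.

\bibitem[Art74a]{Art74a}
M.~Artin, \emph{Supersingular $K3$ surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 543--567.

\bibitem[Art74b]{Art74b}
M.~Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra \textbf{29} (1974), 330--348.

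\bibitem[BKPS98]{BKPS98}
R.~E. Borcherds, L.~Katzarkov, T.~Pantev, and N.~I. Shepherd-Barron, \emph{Families of $K3$ surfaces}, J. Algebraic Geom. \textbf{7} (1998), 183--193.

\bibitem[Bor98]{Bor98}
R.~E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem[CS99]{CS99}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups}, third ed., Springer, New York, 1999.

\bibitem[DGS77]{DGS77}
P.~Delsarte, J.~M. Goethals, and J.~J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem[DK09]{DK09}
I.~V. Dolgachev and J.~Keum, \emph{$K3$ surfaces with a symplectic automorphism of order $11$}, J. Eur. Math. Soc. \textbf{11} (2009), 799--818.

\bibitem[Gro67]{Gro67}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

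\bibitem[HL90]{HL90}
K.~Harada and M.-L. Lang, \emph{On some sublattices of the Leech lattice}, Hokkaido Math. J. \textbf{19} (1990), 435--446.

\bibitem[HM16]{HM16}
G.~H\"ohn and G.~Mason, \emph{The 290 fixed-point sublattices of the Leech lattice}, J. Algebra \textbf{448} (2016), 618--637.

\bibitem[Huy16]{Huy16}
D.~Huybrechts, \emph{Lectures on $K3$ surfaces}, Cambridge University Press, Cambridge, 2016.

\bibitem[Kon98]{Kon98}
S.~Kond\=o, \emph{Niemeier lattices, Mathieu groups, and finite groups of symplectic automorphisms of $K3$ surfaces}, with an appendix by S.~Mukai, Duke Math. J. \textbf{92} (1998), 593--603.

\bibitem[LZ22]{LZ22}
R.~Laza and Z.~Zheng, \emph{Automorphisms and periods of cubic fourfolds}, Math. Z. \textbf{300} (2022), 1455--1507.

\bibitem[MP13]{MP13}
D.~Maulik and R.~Pandharipande, \emph{Gromov--Witten theory and Noether--Lefschetz theory}, A celebration of algebraic geometry, Clay Math. Proc., vol.~18, Amer. Math. Soc., 2013, pp.~469--507.

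\bibitem[Nik79]{Nik79}
V.~V. Nikulin, \emph{Integer symmetric bilinear forms and some of their geometric applications}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 111--177.

\bibitem[Nis96]{Nis96}
K.~Nishiyama, \emph{The Jacobian fibrations on some $K3$ surfaces and their Mordell--Weil groups}, Japan. J. Math. \textbf{22} (1996), 293--347.

\bibitem[Ogu83]{Ogu83}
A.~Ogus, \emph{A crystalline Torelli theorem for supersingular $K3$ surfaces}, Arithmetic and geometry, Vol.~II, Progr. Math., vol.~36, Birkh\"auser, 1983, pp.~361--394.

\bibitem[Oha09]{Oha09}
H.~Ohashi, \emph{On the MWL of some elliptic $K3$ surface in char.\ $11$}, Kinosaki Symposium on Algebraic Geometry, 2009.

\bibitem[Ono04]{Ono04}
K.~Ono, \emph{The web of modularity}, CBMS Regional Conference Series in Mathematics, vol.~102, Amer. Math. Soc., 2004.

\bibitem[OS24]{OS24}
H.~Ohashi and M.~Sch\"utt, \emph{Finite symplectic automorphism groups of supersingular K3 surfaces}, arXiv:2405.06341, 2024.

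\bibitem[RS81]{RS81}
A.~N. Rudakov and I.~R. Shafarevich, \emph{Surfaces of type $K3$ over fields of finite characteristic}, Current problems in mathematics, vol.~18, VINITI, Moscow, 1981, pp.~115--207.

\bibitem[Shi90]{Shi90}
T.~Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli \textbf{39} (1990), 211--240.

\bibitem[Shi07]{Shi07}
T.~Shioda, \emph{The Mordell--Weil lattice of $y^2=x^3+t^5-1/t^5-11$}, Comment. Math. Univ. St. Pauli \textbf{56} (2007), 45--70.

\bibitem[Shi10]{Shi10}
T.~Shioda, \emph{Gr\"obner basis, Mordell--Weil lattices and deformation of singularities, I, II}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{86} (2010), 21--26 and 27--32.

\bibitem[SS10]{SS10}
M.~Sch\"utt and T.~Shioda, \emph{Elliptic surfaces}, Algebraic geometry in East Asia (Seoul 2008), Adv. Stud. Pure Math., vol.~60, Math. Soc. Japan, 2010, pp.~51--160.

\end{thebibliography}

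\end{document}
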